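\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}

\title[KdV shock waves without a matrix model solution]{Shock wave asymptotics for the Korteweg--de Vries equation without a matrix model solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a solution of the Korteweg--de Vries equation with steplike initial data differs from a modulated elliptic wave by $O(t^{-1})$, uniformly in closed subsectors of the region $-6c^2t<x<4c^2t$. Earlier proofs construct further solutions of the model Riemann--Hilbert problem and invert a singular integral operator. We need neither step. The exact solution is turned into an almost holomorphic scalar function on a torus, where the model solution itself serves as a Cauchy kernel, and the error bound follows from an inequality for the supremum norm.
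\end{abstract}
\maketitle

\section{Introduction}
The long-time behaviour of the Korteweg--de Vries (KdV) equation is encoded in a vector Riemann--Hilbert (R-H) problem. The nonlinear steepest descent method \cite{DZ} replaces it by a model problem with piecewise constant jumps, and one then has to show that the two solutions are close. For initial data joining the levels $-c^2$ and $0$, Gurevich and Pitaevskii \cite{GP} predicted a modulated elliptic wave in the region $-6c^2t<x<4c^2t$. The corresponding model problem was derived and solved by Egorova, Gladka, Kotlyarov and Teschl \cite{EGKT}. The estimate
\begin{equation}\label{goal}
q(x,t)=q^{\md}(x,t)+O(t^{-1}),
\end{equation}
locally uniform in $x/t$, is the main result of Piorkowski \cite[Sect.~5]{P}. Another proof, which allows for eigenvalues and resonances, is due to Egorova, Piorkowski and Teschl \cite{EPT}.

The customary route to such an estimate is to divide by an invertible matrix solution of the model problem. Here no such holomorphic solution exists along a sequence of times tending to infinity \cite{EPT}. Two ways around this are known to us. In \cite{EPT}, following Girotti, Grava, Jenkins and McLaughlin \cite{GGJM}, one builds a matrix solution with a pole, shows that the pole cancels, and applies small norm theory. In \cite{P} one builds two more vector solutions from theta functions, uses them to invert a singular integral operator on a symmetric subspace of $L^2$, and compares resolvents. Recent work on related problems also passes through a second model solution and small norm theory (see \cite{MP}, \cite{YGW}).

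Our starting point is that the exact solution already exists, so that only an a priori estimate is required. With a partition of unity we turn it into a function which has the model jumps exactly and is holomorphic up to a relative error $O(t^{-1})$. In the uniformizing variable this is a single scalar function $f$. It changes sign under one period and acquires a factor of modulus one under the other. The model solution becomes a sum $K$ of translates of $1/\sinh$, and we have
\[
f=K+\tfrac1\pi\,K*\db f .
\]
Taking absolute values bounds $f-K$. Time enters $K$ only through the factor of modulus one and the slowly varying periods, so there are no exceptional times. No second model solution, theta function or singular integral operator occurs.

The individual tools are known. We take the scattering theory and the scalar functions $g$ and $F$ from \cite{EGKT}, \cite[Sect.~2]{EPT} and \cite{KM}, and the triangular transformations from \cite{EGKT}. The Airy construction is the standard one \cite{DKMVZ}, and the idea of comparing it with a merely local model solution is from \cite[Sect.~3]{P}. Piorkowski and Teschl \cite{PT} wrote the model problem as a scalar problem on a torus, and $K$ is the classical Szeg\H{o} kernel in genus one \cite{Fay}. Exchanging jumps for $\db$-derivatives is the idea of McLaughlin and Miller \cite{MM} (see \cite{Gia} for the KdV equation), and our gluing is the usual passage from \v{C}ech to Dolbeault cohomology. Cauchy kernels on Riemann surfaces appear in steepest descent arguments in \cite{Ber}, \cite{DIP} and \cite{MT}. What we add is to carry the exact solution to the torus and to use the one vector model solution as the kernel for its own error estimate.

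Section 2 lists the facts that we quote. Section 3 constructs local solutions of the model jump conditions, and Section 4 proves the estimate on the torus. The two are combined in Section 5. The last section comments on the exceptional times and on the hypotheses.

\section{Preliminaries}

\subsection{Initial data}
Let $q(x,t)$ be the solution of $q_t=6qq_x-q_{xxx}$ with real initial data $q_0\in C^{11}(\R)$. As in \cite{P}, we suppose that for some $C_0>c>0$
\begin{equation}\label{data}
\begin{gathered}
\int_0^\infty \E^{C_0x}\big(|q_0(x)|+|q_0(-x)+c^2|\big)\,dx<\infty,\\
\int_\R(1+x^6)|q_0^{(j)}(x)|\,dx<\infty,\qquad j=1,\dots,11,
\end{gathered}
\end{equation}
and that $-\partial_x^2+q_0$ has no eigenvalues and no resonance at $-c^2$.

We put $\xi=x/(12t)$ and fix a compact interval $J\subset(-c^2/2,c^2/3)$. The positive constants $C$ and $\eta$, and those implied in estimates as $t\to\infty$, depend only on $q_0$ and $J$. Limits in the spectral variable $k$ are taken for fixed $x$ and $t$, and need no uniformity. Vectors are rows, and
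$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

\subsection{Scattering transform}
The facts in this subsection can be found in \cite[Sect.~2 and Lem.~3.2]{EGKT} and \cite[Sect.~2]{EPT}. We work in the domain
\[
D=\{k:\im k>0\}\setminus(0,\I c].
\]
The subscripts $+$ and $-$ denote limits to the cut from the right and from the left. Let $k_1=\sqrt{k^2+c^2}$, with $\im k_1>0$ in $D$. Let $\phi\sim\E^{\I kx}$ $(x\to+\infty)$ and $\phi_1\sim\E^{-\I k_1x}$ $(x\to-\infty)$ be the Jost solutions of $-y''+q(x,t)y=k^2y$, and let $W=\phi_1\phi'-\phi_1'\phi$. Absence of a resonance means that $W(\I c)\neq0$. The vector
\[
m(k)=\big(2\I kW^{-1}\phi_1\E^{\I kx},\ \phi\,\E^{-\I kx}\big)
\]
is holomorphic in $D$, has continuous boundary values, tends to $(1,1)$ as $k\to\infty$, and satisfies
\begin{equation}\label{rec}
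q(x,t)=\lim_{k\to\I\infty}2k^2\big(m_1(k)m_2(k)-1\big).
\end{equation}
In terms of $\psi=m\,\E^{-\I(4k^3t+kx)\sigma_3}$, the jump and symmetry conditions of the R-H problem read
\begin{align}
\psi_1(k)&=\psi_2(-k)+R(k)\psi_2(k), && k\in\R\setminus\{0\},\label{jR}\\
\psi_{1,+}&=\psi_{1,-}+\chi\psi_2,\qquad \psi_{2,+}=\psi_{2,-}, && k\in(0,\I c).\label{jC}
\end{align}
The reflection coefficient $R$ and the function $\chi=4kk_{1,+}/|W|^2=\I|\chi|$ are computed at $t=0$.

By \eqref{data}, the Jost solutions at $t=0$ continue holomorphically to $\im k>-C_0/2$ and $\im k_1>-C_0/2$, respectively. This has two consequences. First, $R$ extends to a bounded holomorphic function in the part of $D$ that lies in a thin strip above $\R$. It has continuous boundary values there, tends to zero at infinity, and satisfies
\begin{equation}\label{Rjump}
R_+-R_-=\chi .
\end{equation}
Second, let $\breve W$ arise from $W$ at $t=0$ by changing $k_1$ to $-k_1$. The product $W\breve W$ is even in $k_1$ and equals $|W|^2>0$ on $[0,\I c]$. It is therefore holomorphic and zero-free near this segment, and
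\begin{equation}\label{X}
X=\frac{4kk_1}{W\breve W}\qquad\text{satisfies}\qquad X_\pm=\pm\chi .
\end{equation}
Near the open segment $(0,\I c)$ we write $X=\pm\I\beta^2$ for $\pm\re k>0$. Here $\beta$ is holomorphic and zero-free, and $\beta=|\chi|^{1/2}$ on the segment.

\subsection{Conjugation step}
By \cite{KM} (see \cite[Sect.~4]{EGKT}), there are $0<\mu<a<c$, depending continuously on $\xi$, with $\mu^2=\xi+(c^2-a^2)/2$, such that
\[
g(k)=12\int_{\I c}^k(s^2+\mu^2)\sqrt{\frac{s^2+a^2}{s^2+c^2}}\,ds
\]
is odd and holomorphic in $\C\setminus[-\I c,\I c]$, and $g(k)=4k^3+12\xi k+O(k^{-1})$ at infinity. We call $(0,\I a)$ the \emph{gap} and $(\I a,\I c)$ the \emph{band}. One has $g_++g_-=0$ on the band and $g_--g_+=B$ on the gap, where $B=-2g_+(\I a)>0$.

Let $w(k)=\sqrt{(k^2+a^2)(k^2+c^2)}\sim k^2$, with cuts on $\pm[\I a,\I c]$, and put
\[
L=\int_0^\infty\frac{ds}{w(s)},\qquad H=\int_0^a\frac{ds}{w(\I s)},\qquad
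\Delta=\frac1H\int_a^c\frac{\log|\chi(\I s)|}{|w(\I s)|}\,ds .
\]
Set $\ell(\pm s)=\pm\log|\chi(s)|$ for $s$ in the band, and $\ell=\I\Delta$ on $(-\I a,\I a)$. The second scalar function of \cite[Sect.~4]{EGKT} is
\[
F(k)=\exp\bigg(\frac{w(k)}{2\pi\I}\int_{\I c}^{-\I c}\frac{\ell(s)\,ds}{w_+(s)(s-k)}\bigg).
\]
The Plemelj formula gives $F_+F_-=|\chi|$ on the band and $F_+=\E^{\I\Delta}F_-$ on the gap. The density $\ell/w_+$ is even and has integral zero, so $F(-k)=1/F(k)$ and $F(\infty)=1$. Uniformly in $\xi\in J$, the density is integrable, and it is Lipschitz away from $\pm\I a$ and $\pm\I c$. Hence $F^{\pm1}$ is uniformly bounded outside fixed neighbourhoods of these four points. Moreover,
\begin{equation}\label{Fend}
|F(k)|\asymp1\quad(k\to\I a),\qquad |F(k)|\asymp|k-\I c|^{1/4}\quad(k\to\I c).
\end{equation}
Indeed, $\log\beta\pm\I\Delta/2$ near $\I a$, and a branch of $\frac12\log(-X)$ near $\I c$, have the same jumps as $\log F$. In each case the difference, divided by $w$, has a removable singularity.

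We combine the two functions into $E=\E^{\I tg}/F$, and write $\Omega=tB+\Delta\in\R$. Then $E(-k)=1/E(k)$ and
\begin{equation}\label{E}
E_+=\E^{-\I\Omega}E_-\ \text{ on the gap},\qquad \chi E_+E_-=\I\ \text{ on the band}.
\end{equation}

\begin{definition}\label{adm}
A smooth function $U\colon D\to\C^2$ is \emph{admissible} if it has continuous boundary values except at $\I a$ and $\I c$, and
\begin{enumerate}[(i)]
\item $U(-k)=U(k)\sigma_1$ for $k\in\R\setminus\{0\}$;
\item $U_+=U_-\E^{-\I\Omega\sigma_3}$ on the gap;
\item $U_+=\I U_-\sigma_1$ on the band;
\item $U(k)=O(|k-\kappa|^{-1/4})$ as $k\to\kappa\in\{\I a,\I c\}$;
\item $U(k)\to(1,1)$ as $k\to\infty$.
\end{enumerate}
\end{definition}

The \emph{model problem} asks for a holomorphic admissible function $m^\md$. After extension by $m^\md(-k)=m^\md(k)\sigma_1$, this is the model problem of \cite{EGKT} and \cite[Thm.~2.2]{P}, where $\Omega$ is called $t\hat B$. We prove its unique solvability in Section 4. As in \cite{P}, the leading term in \eqref{goal} is
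\begin{equation}\label{qmod}
q^\md(x,t)=\lim_{k\to\I\infty}2k^2\big(m_1^\md(k)m_2^\md(k)-1\big).
\end{equation}

\section{Local solutions}

\subsection{Local change of variables}
Near $\I a$ we define $\zeta$ and $\theta$ by
\[
\theta=\tfrac23\zeta^{3/2}=-\I t\big(g(k)\pm B/2\big),\qquad\pm\re k>0 .
\]
Powers of $\zeta$ are principal. In the variable $\tau=\I(k-\I a)$ we have $d\theta/d\tau=-tg'(k)$, and $-g'$ is $\tau^{1/2}$ times a holomorphic function which is positive for real $\tau$. Hence $t^{-2/3}\zeta$ is a conformal coordinate at $\I a$, independent of $t$ and continuous in $\xi$. It is positive on the gap and negative on the band, and $\pm\re k>0$ corresponds to $\pm\im\zeta>0$. We fix $r>0$ such that, for all $\xi\in J$, we have $4r<\min(a,c-a)$, and in the disc $|k-\I a|<3r$ the map $\zeta$ is injective and $\beta$ is defined.

\subsection{A covering of the half-plane}
For $0<\delta<r/4$ we cover $\{\im k\ge0\}$ by its subsets
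\begin{align*}
O_0&=\{\dist(k,\R\cup[0,\I c])>\delta\},\\
O_1&=\{\im k<2\delta\},\\
O_2&=\{\dist(k,[0,\I(a-r)])<2\delta,\ \im k>\delta\},\\
O_3&=\{\dist(k,[\I(a+r),\I c])<2\delta\},\\
O_4&=\{|k-\I a|<2r\}.
\end{align*}
A point lying in two of these sets has distance at least $\delta$ from $\R$, $\I a$ and $\I c$. We fix $\delta$, independently of $\xi\in J$, so small that $R$ is defined in $O_1\cap D$, that $W\breve W$ is holomorphic and zero-free on the closure of $O_2\cup O_3$, that $\re\zeta\le-\eta t^{2/3}$ on $O_3\cap O_4$, and that the next lemma holds.

\begin{lemma}\label{sign}
If $\delta$ is small enough, then $\im g\ge\eta(1+|k|^2)\im k$ in $O_1\cup O_2$, and $\im g\le-\eta\im k_1$ in $O_3$.
\end{lemma}
\begin{proof}
The function $g$ is real on $\R$ and on both sides of the band, and $\im g$ is continuous across the gap. Since $g'>0$ on $\R$ and $g'\sim12k^2$, we have $\re g'\ge\eta(1+|k|^2)$ in some strip $0\le\im k\le\delta_0$. Vertical integration gives the first bound in this strip. The function $s\mapsto\im g(\I s)$ vanishes at $0$ and at $a$, and in between its derivative has the sign of $\mu-s$. So $\im g$ is positive on and near $[\I\delta_0,\I(a-r)]$, which covers the rest of $O_2$.

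As a function of $k_1$, $g$ is holomorphic near the real interval $k_1^2\le c^2-(a+r)^2$. On this interval it is real, and $dg/dk_1=12(k^2+\mu^2)\sqrt{1+a^2/k^2}<0$. This gives the second bound. All choices are uniform because $J$ is compact.
\end{proof}

\subsection{The five local vectors}
The functions
\[
A_j(\zeta)=2\sqrt\pi\,\E^{2\pi\I j/3}\Ai(\E^{2\pi\I j/3}\zeta),\qquad j=0,\pm1,
\]
satisfy $A_{-1}+A_0+A_1=0$. For $\pm\im\zeta>0$ put
\[
y_1=\mp\I A_{\mp1},\qquad y_2=A_0,\qquad \tilde y_2=y_2\pm\I y_1=-A_{\pm1},
\]
and
\[
Y=\begin{pmatrix}y_1&y_2\\y_1'&y_2'\end{pmatrix},\qquad
\tilde Y=\begin{pmatrix}y_1&\tilde y_2\\y_1'&\tilde y_2'\end{pmatrix},\qquad
N=\zeta^{-\sigma_3/4}\begin{pmatrix}-1&1\\-1&-1\end{pmatrix}.
\]
In closed subsectors of $|\arg\zeta|<\pi$ one has (see \cite[\S9.7(ii)]{NIST})
\[
A_0=\zeta^{-1/4}\E^{-\theta}\big(1+O(\theta^{-1})\big),\qquad A_0'=-\zeta^{1/4}\E^{-\theta}\big(1+O(\theta^{-1})\big).
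\]
Applying this at $\zeta$, $\E^{\mp2\pi\I/3}\zeta$ and $\E^{\mp4\pi\I/3}\zeta$, we obtain, as $\zeta\to\infty$,
\begin{equation}\label{airy}
\begin{aligned}
Y\E^{-\theta\sigma_3}&=N\big(\id+O(\theta^{-1})\big)&&\text{in closed subsectors of }|\arg\zeta|<\pi,\\
\tilde Y\E^{-\theta\sigma_3}&=N\big(\id+O(\theta^{-1})\big)&&\text{for }\re\zeta\le0 .
\end{aligned}
\end{equation}
In particular, the Wronskian $\det Y$ equals $2$.

On the real $\zeta$-axis we have $y_{1,+}-y_{1,-}=\I y_2$, so $Y$ has the jump $\left(\begin{smallmatrix}1&0\\ \I&1\end{smallmatrix}\right)$. By \eqref{jC}, so does $\psi\beta^{-\sigma_3}$. Hence
\[
h=\psi\beta^{-\sigma_3}Y(\zeta)^{-1}
\]
is holomorphic in $O_4$. With $p=\beta E\E^{\theta}=\beta\E^{\mp\I tB/2}/F$, we define $u^j$ on $O_j\cap D$ by
\begin{align*}
u^0&=(\psi_1,\ \psi_2)E^{\sigma_3},&
u^1&=(\psi_1-R\psi_2,\ \psi_2)E^{\sigma_3},\\
u^2&=(\psi_1-\tfrac12X\psi_2,\ \psi_2)E^{\sigma_3},&
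u^3&=(\psi_1,\ \psi_2-\psi_1/X)E^{\sigma_3},\\
u^4&=hN(\zeta)p^{\sigma_3}.
\end{align*}
The formula for $u^0$ makes sense in all of $D$.

\begin{lemma}\label{local}
Each $u^j$ is holomorphic in $O_j\cap D$ and satisfies the conditions of Definition~\ref{adm} within $O_j$. For large $t$ and all $j,l$,
\begin{equation}\label{match}
u^j=u^l\Big(\id+O\big(t^{-1}(1+|k|)^{-4}\big)\Big)\qquad\text{on }O_j\cap O_l\cap D .
\end{equation}
\end{lemma}
\begin{proof}
The set $O_0$ does not meet $\partial D$, and $u^0$ satisfies (v) by the behaviour of $m$, $g$ and $F$ at infinity. So does $u^1$, because $R\to0$ and $E$ is bounded in $O_1$. On $\R$, \eqref{jR} gives $u^1_1(k)=\psi_2(-k)E(k)=u^1_2(-k)$, which is (i). By \eqref{jC}, \eqref{Rjump} and \eqref{X}, the vectors multiplying $E^{\sigma_3}$ in $u^1$ and $u^2$ have no jump on the gap. So (ii) follows from \eqref{E}.

On the band, \eqref{jC} gives $(\psi_2-\psi_1/X)_\pm=\mp\psi_{1,\mp}/\chi$. Together with $\chi E_+E_-=\I$ this is (iii) for $u^3$. Condition (iv) at $\I c$ follows from \eqref{Fend} and $|X|\asymp|k-\I c|^{1/2}$.

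On the gap, $N$ has no jump and $p_+=\E^{-\I\Omega}p_-$. On the band, $N_+=\I N_-\sigma_1$ and $p_+p_-=1$. Thus $u^4$ satisfies (ii) and (iii), and it satisfies (iv) by \eqref{Fend}.

We turn to \eqref{match}. On the overlaps $F^{\pm1}$ is uniformly bounded, so $|E|\asymp\E^{-t\im g}$. The vectors $u^1$, $u^2$ and $u^3$ equal $u^0$ multiplied by
\[
\begin{pmatrix}1&0\\-RE^2&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\-\frac12XE^2&1\end{pmatrix},\qquad
\begin{pmatrix}1&-X^{-1}E^{-2}\\0&1\end{pmatrix}.
\]
By Lemma~\ref{sign}, these matrices are $\id+O(\E^{-\eta t(1+|k|^2)})$ on $O_1\cap\{\im k>\delta\}$, on $O_2$, and on $O_3\cap O_0$, respectively. This settles all overlaps not involving $O_4$. In $O_4$ we have
\[
u^0=hY\E^{-\theta\sigma_3}p^{\sigma_3},\qquad u^3=h\tilde Y\E^{-\theta\sigma_3}p^{\sigma_3}.
\]
On the overlaps with $O_4$, $p^{\pm1}$ is uniformly bounded and $|\theta|\ge\eta t$. The first line of \eqref{airy} applies on $O_4\cap(O_0\cup O_2)$, since this set has distance at least $\delta$ from the band. It gives $u^0=u^4(\id+O(t^{-1}))$ there. The second line gives $u^3=u^4(\id+O(t^{-1}))$ on $O_4\cap O_3$.
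\end{proof}

\section{A Cauchy formula on the torus}

\subsection{Scalar form of the model problem}
Let $z(k)=\int_k^\infty ds/w(s)$, so that $z\sim1/k$ at infinity. In the variable $k^2$ this is the Schwarz--Christoffel map onto a rectangle. It takes the first quadrant to the rectangle with vertices $0$, $L$, $L-\I H$, $-\I H$, which are the images of $\infty$, $0$, $\I a$, $\I c$. By reflection, $z$ maps $D$ conformally onto the lower half of
\[
\Pi=\{z:|\re z|<L,\ |\im z|<H\}.
\]
Its inverse is given by $k^2=\wp(z)-(a^2+c^2)/3$, where $\wp$ has the periods $2L$ and $2\I H$. In particular, $1+|k|\le C/|z|$.

Let $\omega=(k^2+a^2)^{1/4}(k^2+c^2)^{1/4}$, where the arguments of $k^2+a^2$ and $k^2+c^2$ are taken in $(0,2\pi)$. Then $\omega^2=w$ and $\omega\sim k$. On the boundary of $D$ we have
\[
\begin{array}{lll}
z(-k)=-z(k),\quad&\omega(-k)=-\omega(k)\quad&\text{on }\R\setminus\{0\},\\
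z_+=z_-+2L,&\omega_+=-\omega_-&\text{on the gap},\\
z_+=-z_--2\I H,\quad&\omega_+=-\I\omega_-&\text{on the band}.
\end{array}
\]
A vector function $U$ on $D$ corresponds to a scalar function $f$ on $\Pi\setminus\R$ through
\begin{equation}\label{lift}
\omega(k)U(k)=\big(f(z),\,-f(-z)\big),\qquad z=z(k).
\end{equation}
Put $\alpha=-\E^{-\I\Omega}$. For $V=\omega U$, conditions (i)--(iii) read $V(-k)=-V(k)\sigma_1$, $V_+=V_-\alpha^{\sigma_3}$ and $V_+=V_-\sigma_1$. They therefore say exactly that $f$ extends continuously to $\C\setminus(L\Z+\I H\Z)$, with
\begin{equation}\label{per}
f(z+2L)=\alpha f(z),\qquad f(z+2\I H)=-f(z).
\end{equation}
Conditions (iv) and (v) say that $zf(z)$ is bounded in $\Pi$ and tends to $1$ as $z\to0$.

A meromorphic function with all these properties is
\begin{equation}\label{K}
K(z)=\sum_{n\in\Z}\frac{\nu\,\alpha^n}{\sinh\nu(z-2nL)},\qquad\nu=\frac{\pi}{2H}.
\end{equation}
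Thus $m^\md=\omega^{-1}(K(z),-K(-z))$ solves the model problem. Since $|\alpha|=1$, the function $|K|$ is doubly periodic, and a termwise estimate gives
\begin{equation}\label{Kbound}
|K(z)-1/z|\le C,\qquad z\in\tfrac32\Pi,
\end{equation}
for all $\Omega\in\R$ and $\xi\in J$.

\subsection{Stability}
We write $\db$ for the Cauchy--Riemann operator and $dA$ for area measure.

\begin{theorem}\label{stab}
There are $\varepsilon_0,C>0$, independent of $\xi\in J$ and $\Omega\in\R$, with the following property. If $0\le\varepsilon\le\varepsilon_0$ and $U$ is an admissible function with
\begin{equation}\label{almost}
|\db U(k)|\le\varepsilon(1+|k|)^{-4}|U(k)|,\qquad k\in D,
\end{equation}
then in $D$
\begin{equation}\label{concl}
|U-m^\md|\le C\varepsilon|w|^{-1/2},\qquad |U_1U_2-m_1^\md m_2^\md|\le C\varepsilon|w|^{-1}.
\end{equation}
In particular (for $\varepsilon=0$), $m^\md$ is the only solution of the model problem.
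\end{theorem}
\begin{proof}
Define $f$ by \eqref{lift}. Since $|dk/dz|=|w|\le C(1+|k|)^2$, the inequality \eqref{almost} gives
\begin{equation}\label{df}
|\db f(z)|\le C\varepsilon|z|^2\big(|f(z)|+|f(-z)|\big),\qquad z\in\Pi\setminus\R .
\end{equation}
Hence $\db f$ is bounded, and
\[
G(z)=\frac1\pi\int_\Pi K(z-s)\,\db f(s)\,dA(s)
\]
is continuous on $\C$ and satisfies \eqref{per}. The only pole of $K$ in $2\Pi$ is a simple pole at $0$ with residue $1$. So $\db G=\db f$ in $\Pi\setminus\R$, in the sense of distributions.

We claim that $f=K+G$. The difference $d=f-K-G$ satisfies \eqref{per}, and it is holomorphic in both halves of $\Pi$ by Weyl's lemma. By Morera's theorem it is holomorphic in $\C\setminus(L\Z+\I H\Z)$. At each excluded point $z_*$ we have $d=o(|z-z_*|^{-1})$, so $d$ is entire. As $|d|$ is doubly periodic, $d$ is constant. As $d(z+2\I H)=-d(z)$, the constant is zero.

Let $M=\sup|G|<\infty$. Inserting $f=K+G$ into \eqref{df} and using \eqref{Kbound}, we get $|\db f(s)|\le C\varepsilon(1+M)|s|$. Since $\int_\Pi|K(z-s)|\,dA(s)=\int_\Pi|K|\,dA\le C$, it follows that
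\[
M\le C\varepsilon(1+M).
\]
If $\varepsilon_0$ is small, then $M\le C\varepsilon$, which is the first bound in \eqref{concl}.

We now know that $|\db f(s)|\le C\varepsilon|s|$. For $z\in\frac14\Pi$ and $s\in\Pi$, \eqref{Kbound} and Cauchy's estimate give
\[
|K(z-s)-K(-s)|\le\frac{|z|}{|s|\,|z-s|}+C|z| .
\]
Integrating, we find $|G(z)-G(0)|\le C\varepsilon|z|$. In the rest of $\Pi$ this follows from $M\le C\varepsilon$. Therefore, uniformly in $\Pi$,
\[
f(z)f(-z)-K(z)K(-z)=\frac{G(-z)-G(z)}{z}+O(\varepsilon)=O(\varepsilon).
\]
By \eqref{lift}, the left-hand side is $-w\,(U_1U_2-m_1^\md m_2^\md)$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Under the assumptions of Section 2.1,
\[
q(x,t)=q^\md(x,t)+O(t^{-1}),\qquad t\to\infty,
\]
uniformly for $\xi=x/(12t)$ in compact subsets of $(-c^2/2,c^2/3)$. In terms of the Jacobi function $\sn$ of modulus $a/c$,
\begin{equation}\label{sn}
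q^\md(x,t)=2a^2\sn^2\Big(\frac{cH}{\pi}\,(tB+\Delta-\pi)\Big)-a^2-c^2 .
\end{equation}
\end{theorem}

\begin{proof}
Each disc of radius $\delta/2$ centred in the closed upper half-plane meets that half-plane within one of the sets $O_j$. So there is a smooth partition of unity $\rho_0,\dots,\rho_4$ subordinate to the covering, with $|\nabla\rho_j|\le C$ for all $\xi\in J$. Put
\[
U=\sum_{j=0}^4\rho_ju^j .
\]
The $\rho_j$ are continuous across the cut, and $\rho_1=1$ on $\R$. Hence $U$ is admissible by Lemma~\ref{local}. In $O_l\cap D$ we have
\[
U-u^l=\sum_j\rho_j\,(u^j-u^l),\qquad \db U=\sum_j(\db\rho_j)\,(u^j-u^l).
\]
By \eqref{match}, the first identity gives $|u^l|\le2|U|$ for large $t$. The second then gives \eqref{almost} with $\varepsilon=C/t$. High on the imaginary axis $U=u^0$, and so $U_1U_2=m_1m_2$. There Theorem~\ref{stab} yields
\[
|w(k)|\,\big|m_1(k)m_2(k)-m_1^\md(k)m_2^\md(k)\big|\le Ct^{-1}.
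\]
Letting $k\to\I\infty$ and using \eqref{rec} and \eqref{qmod}, we obtain $|q-q^\md|\le Ct^{-1}$.

It remains to evaluate $q^\md$. We integrate $K'/K$ and $zK'/K$ around a period rectangle and use \eqref{per}. This shows that, modulo periods, $K$ has the single zero
\[
z_0=L+\I y,\qquad y=H(\Omega-\pi)/\pi .
\]
Both $k^2$ and $w\,m_1^\md m_2^\md=-K(z)K(-z)$ are even elliptic functions of $z$, whose only pole is at $0$ and has principal part $z^{-2}$. So they differ by a constant. Inverting the integral $z(k)$ along the gap gives $k^2=-a^2\sn^2(cs)$ at $z=L+\I s$, $s\in\R$. Evaluation at $z_0$ therefore shows that
\[
m_1^\md m_2^\md=\frac{k^2+a^2\sn^2(cy)}{w(k)} .
\]
Since $w=k^2+(a^2+c^2)/2+O(k^{-2})$, this proves \eqref{sn}.
\end{proof}

\section{Discussion}
The scalar picture shows where the exceptional times of \cite{EPT} and \cite{P} come from. A matrix model solution requires an antisymmetric vector solution, with $U(-k)=-U(k)\sigma_1$. Such a vector is lifted by $\omega U=(f(z),f(-z))$, and the second relation in \eqref{per} becomes $f(z+2\I H)=f(z)$. If $\Omega\equiv\pi\pmod{2\pi}$, then $f$ is elliptic and cannot have a single simple pole. In the symmetric class the change of sign rules out this degeneration for every $\Omega$, and our proof never leaves that class.

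We have kept the hypotheses of \cite{P}, although any $C_0>0$ suffices for the continuations in Section 2.2. The two further cases treated in \cite{EPT} leave Section 4 unchanged, and the facts needed for them are in \cite[Sect.~2]{EPT}.

At a resonance, $\psi_1=O(|k-\I c|^{-1/2})$ and $|X|\asymp|k-\I c|^{-1/2}$, so that $|F|\asymp|k-\I c|^{-1/4}$. Thus $u^3$ still satisfies (iv).

An eigenvalue $-\kappa_j^2$ gives $\psi_1$ a simple pole at $\I\kappa_j$ with residue $\I\gamma_j^2\psi_2(\I\kappa_j)$, where $\gamma_j$ is the norming constant. With $P=\prod_j\frac{k+\I\kappa_j}{k-\I\kappa_j}$, one computes $F$ and $\Delta$ from $|\chi|/P^2$ and then replaces $F$ by $PF$. One removes a small closed disc about $\I\kappa_j$ from $O_0$, and on a slightly larger disc uses the holomorphic vector
\[
\Big(\psi_1,\ \psi_2-\frac{k-\I\kappa_j}{\I\gamma_j^2}\,\psi_1\Big)E^{\sigma_3}.
\]
It satisfies \eqref{match} because $\im g(\I\kappa_j)<0$.

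We have not pursued the expansion in higher powers of $t^{-1}$ that is outlined in \cite[Sect.~6]{P}.

\begin{thebibliography}{99}

\bibitem{Ber} M. Bertola, \emph{Nonlinear steepest descent approach to orthogonality on elliptic curves}, arXiv:2108.11576.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, \emph{Strong asymptotics of orthogonal polynomials with respect to exponential weights}, Comm. Pure Appl. Math. \textbf{52} (1999), 1491--1552.

\bibitem{DZ} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. \textbf{137} (1993), 295--368.

\bibitem{DIP} H. Desiraju, A. R. Its and A. Prokhorov, \emph{Nonlinear steepest descent on a torus: A case study of the Landau--Lifshitz equation}, arXiv:2405.17662.

\bibitem{EGKT} I. Egorova, Z. Gladka, V. Kotlyarov and G. Teschl, \emph{Long-time asymptotics for the Korteweg--de Vries equation with steplike initial data}, Nonlinearity \textbf{26} (2013), 1839--1864.

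\bibitem{EPT} I. Egorova, M. Piorkowski and G. Teschl, \emph{Asymptotics of KdV shock waves via the Riemann--Hilbert approach}, arXiv:1907.09792.

\bibitem{Fay} J. D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem{Gia} P. Giavedoni, \emph{Long-time asymptotic analysis of the Korteweg--de Vries equation via the dbar steepest descent method: the soliton region}, arXiv:1512.08802.

\bibitem{GGJM} M. Girotti, T. Grava, R. Jenkins and K. D. T.-R. McLaughlin, \emph{Rigorous asymptotics of a KdV soliton gas}, Comm. Math. Phys. \textbf{384} (2021), 733--784.

\bibitem{GP} A. V. Gurevich and L. P. Pitaevskii, \emph{Nonstationary structure of a collisionless shock wave}, Sov. Phys. JETP \textbf{38} (1974), 291--297.

\bibitem{KM} V. Kotlyarov and A. Minakov, \emph{Riemann--Hilbert problem to the modified Korteveg--de Vries equation: long-time dynamics of the steplike initial data}, J. Math. Phys. \textbf{51} (2010), 093506.

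\bibitem{MP} G. Mazzuca and M. Piorkowski, \emph{Global asymptotics of a Toda soliton condensate with random scattering data}, arXiv:2611.12748.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, \emph{The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006), Art. ID 48673.

\bibitem{MT} A. Mikikits-Leitner and G. Teschl, \emph{Long-time asymptotics of perturbed finite-gap Korteweg--de Vries solutions}, arXiv:1008.3698.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{P} M. Piorkowski, \emph{Parametrix problem for the Korteweg--de Vries equation with steplike initial data}, arXiv:1908.11340.

\bibitem{PT} M. Piorkowski and G. Teschl, \emph{A scalar Riemann--Hilbert problem on the torus: Applications to the KdV equation}, arXiv:2106.10948.

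\bibitem{YGW} D. Yan, X. Geng and J. Wei, \emph{Large-time asymptotics of a new KdV soliton gas}, arXiv:2606.10721.

\end{thebibliography}

\end{document}
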